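# A short finite-energy proof of Loftin's theorem on singular semi-flat Calabi–Yau metrics on $S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loftin proved that every nonzero cubic differential on $\mathbb{CP}^1$ with simple poles gives a semi-flat Calabi–Yau metric on the complement of the poles, with singularities of Gross–Wilson type. We give a short proof from textbook facts. The metric minimizes a convex functional on $H^1(S^2)$. Finiteness of that functional says that the flat affine connection has square-integrable coefficients, and this alone forces the exact Gross–Wilson form at each pole. The proof needs no barriers, no blow-up analysis and no theory of singular hyperbolic metrics.

## 1. Introduction

### 1.1. The theorem

A *semi-flat Calabi–Yau structure* on a Riemann surface consists of a conformal metric $g=e^\psi|dz|^2$ and an atlas of positively oriented *affine coordinates* $(\alpha^1,\alpha^2)$. The transition maps lie in $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$, and locally there is a function $\phi$ with
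$$g=\sum_{j,k}\frac{\partial^2\phi}{\partial\alpha^j\partial\alpha^k}\,d\alpha^jd\alpha^k,\qquad \det\frac{\partial^2\phi}{\partial\alpha^j\partial\alpha^k}=1 .$$
Its *cubic differential*, normalized as in [L], is
$$-2i\,(\alpha^1_z\alpha^2_{zz}-\alpha^2_z\alpha^1_{zz})\,dz^3. \tag{1}$$

Following [L], the holonomy at a puncture is *parabolic* if one counterclockwise turn changes suitable affine coordinates by
$$(\alpha^1,\alpha^2)\mapsto(\alpha^1+\alpha^2,\alpha^2).$$
Suppose these coordinates tend to $0$ along rays into the puncture. A small loop going once counterclockwise around the puncture, based at a point where $\alpha^2=0$, develops to a closed plane curve. The winding number of this curve about the origin is the *winding number* of the structure.

A cubic differential $U$ with a simple pole has a *canonical coordinate* $z$ there, unique up to sign, in which $U=dz^3/z$. Explicitly, if $U=(\sum q_nw^n)^3\,dw^3/w$, then $z=w\big(\sum \frac{2q_n}{3n+2}w^n\big)^{3/2}$. We also write $U$ for the coefficient of $U$ in a local coordinate.

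**Theorem** (Loftin). *Let $U\not\equiv0$ be a meromorphic cubic differential on $\mathbb{CP}^1$ whose poles are all simple, and let $M$ be the complement of the poles. Then $M$ carries a semi-flat Calabi–Yau structure with cubic differential $U$ that has the following properties at each pole $p$.*

**(i)** *In the canonical coordinate, for some real constant $c_p$,*
$$g=\Big(\big|\log|z|^2\big|+c_p+O\big(|z|\log\tfrac1{|z|}\big)\Big)|dz|^2 .$$

**(ii)** *There are a holomorphic coordinate $\zeta$ centred at $p$ and a function $f$, holomorphic near $0$, such that the metric and a multivalued system of affine coordinates are*
$$g=\operatorname{Im}\tau\,|d\zeta|^2,\qquad \alpha^1=\operatorname{Im}\int_0^\zeta\tau\,d\zeta,\qquad \alpha^2=\operatorname{Im}\zeta,$$
*where $\tau=\frac1{2\pi i}\log\zeta+f(\zeta)$ and the integral is taken along the radius.*

**(iii)** *The holonomy is parabolic and the winding number is $+1$.*

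This contains Theorems 1 and 4 of [L]. Part (ii) is the local form of the Gross–Wilson limit. Up to scale, their base metric is $\operatorname{Im}(\bar\tau_1\tau_2)|d\zeta|^2$, where $\tau_1,\tau_2$ are the periods of an elliptic fibration [GW, Example 2.2]. At a nodal fibre these periods have the form $1,\tau$.

The statement of [L, Theorem 4] prints the asymptotics as $[\,|\log|z|^2|+o(1)\,]\,|dz|^2$. What is proved there is $[\,|\log|z|^2|+O(1)\,]\,|dz|^2$, so that the *relative* error is $o(1)$; see the proof of [L, Corollary 8]. Part (i) implies this. Section 5 shows that the statement with an additive $o(1)$ is false in general, so $c_p$ cannot be omitted.

### 1.2. Previous proofs

Metrics with these singularities first appeared in work of Greene, Shapere, Vafa and Yau [GSVY]. By Simon and Wang [SW], the cubic differential $U$ of a semi-flat Calabi–Yau structure is holomorphic and satisfies
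$$\psi_{z\bar z}+|U|^2e^{-2\psi}=0. \tag{2}$$

Loftin solves (2) by Dirichlet problems on an exhaustion of $M$. This requires two barriers, one of them built by a Green's function computation. He then studies the poles using a blow-up argument, the Perron–Lettenmeyer theorem on asymptotic integration, and the big Picard theorem.

The simplest other route I know starts from Bryant's observation, recorded in [L], that $|U|^2/g^2$ has constant negative curvature. Haydys and Xu [HX] developed this relation into a correspondence between special Kähler structures and pairs consisting of a cubic differential and a singular hyperbolic metric. That route rests on two substantial theorems:

- Heins's existence theorem for hyperbolic metrics with prescribed cone points and cusps [He].
- The description of isolated singularities of hyperbolic metrics, due to Nitsche [N] and Heins. The elementary proof by Feng, Shi and Xu [FSX] treats hyperbolic, parabolic, elliptic and trivial monodromy separately, and also uses the big Picard theorem.

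For the local theory of singular special Kähler structures, see also [Ha, CH, SZ].

### 1.3. What is new

The contribution is the proof. Its main point, which I have not found in the literature, is that the single estimate
$$|\psi_z|+|U|e^{-\psi}\in L^2\quad\text{near each pole} \tag{3}$$
connects existence to the exact local form. It comes for free from minimization, and it implies (i)–(iii) directly. No a priori pointwise estimate at the poles is needed, and the zeros of $U$ need no separate treatment.

| Task | Loftin | Hyperbolic route | This paper |
|---|---|---|---|
| Existence | Barriers, Green's function, exhaustion | Heins's theorem | One minimization in $H^1$ |
| Monodromy | Blow-up, asymptotic integration | Classification of singularities | Cauchy–Schwarz and Gronwall |
| Local form | Big Picard theorem | Classification of singularities | Removable singularity theorem |

Several ingredients are borrowed. The direct method for curvature equations is classical [B, T]. Berman and Guenancia [BG] showed in all dimensions that finite-energy methods can produce cusps, and Section 2 is an elementary one-dimensional instance of that idea. The linear system in Section 3 is a first-order form of the structure equations of [SW], and the representation by two holomorphic functions goes back to Blaschke. Reading eigenvalues of the monodromy from shrinking circles is an idea in [L]. We choose the circles by the Courant–Lebesgue argument.

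No result from these papers is assumed in the proof of the theorem. Besides elementary real and complex analysis, we use the Poincaré inequality, Rellich's theorem, the Frobenius theorem, and two standard facts about the Laplacian:

- A distribution with nonpositive Laplacian is a superharmonic function, and so is locally bounded below.
- A distribution with locally bounded Laplacian is locally $C^{1,\gamma}$ for $0<\gamma<1$. If its Laplacian is locally $C^{k,\gamma}$, it is locally $C^{k+2,\gamma}$.

Sections 2–4 contain the whole proof.

## 2. A solution of finite energy

**Lemma 1.** *There is a smooth conformal metric $g=e^\psi|dz|^2$ on $M$ satisfying (2) and (3).*

*Proof.* Let $g_0=e^{\psi_0}|dz|^2$ be the round metric of curvature $1$, so that $(\psi_0)_{z\bar z}=-\frac12e^{\psi_0}$. Gradients, integrals and the Laplacian $\Delta=4e^{-\psi_0}\partial_z\partial_{\bar z}$ refer to $g_0$. The expression $K=4|U|^2e^{-3\psi_0}$ defines a smooth function on $M$. For $g=e^{-u}g_0$, equation (2) becomes
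$$\Delta u=Ke^{2u}-2. \tag{4}$$
We minimize
$$E(u)=\int_{S^2}\big(|\nabla u|^2+Ke^{2u}-4u\big)\in(-\infty,+\infty]$$
over $u\in H^1(S^2)$.

*$E$ is finite somewhere.* Take $u$ smooth on $M$ and equal to $-\log|\log r|$ near each pole, where $r=|z|$. There both $|\nabla u|^2$ and $Ke^{2u}$ are $O\big((r\log r)^{-2}\big)$, which is integrable against $r\,dr\,d\theta$. So $u\in H^1$ and $E(u)<\infty$.

*The minimum is attained.* Fix a closed disc $B\subset M$ on which $K>0$, and let $m$ be the mean of $u$ over $B$. The Poincaré inequality gives $\|u-m\|_{L^2(S^2)}\le C\|\nabla u\|_2$. Jensen's inequality on $B$ gives $\int Ke^{2u}\ge\delta e^{2m}$ for a fixed $\delta>0$. Hence
$$E(u)\ge\big(\|\nabla u\|_2^2-C'\|\nabla u\|_2\big)+\big(\delta e^{2m}-16\pi m\big).$$
Both brackets are bounded below, and they tend to $+\infty$ with $\|\nabla u\|_2$ and $|m|$ respectively. A minimizing sequence is therefore bounded in $H^1$. A subsequence converges weakly in $H^1$, strongly in $L^2$ and almost everywhere. By weak lower semicontinuity of the Dirichlet integral and Fatou's lemma, its limit $u$ is a minimizer. In particular,
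$$\int|\nabla u|^2<\infty,\qquad\int Ke^{2u}<\infty .$$
Since $\psi=\psi_0-u$ and $\psi_0$ is smooth across the poles, this is (3).

*The minimizer is a smooth solution.* For smooth $\varphi$, dominated convergence lets us differentiate $E(u+t\varphi)$ at $t=0$. This gives (4), and hence (2), in the sense of distributions. By (2), $\psi$ is superharmonic, so it is locally bounded below. Thus $|U|^2e^{-2\psi}$ is locally bounded on $M$. It follows that $\psi$ is locally $C^{1,\gamma}$ on $M$, and then smooth by iteration. ∎

## 3. The affine structure

Consider the following real-linear system for a local form $a\,dz$ on $M$:
$$a_{\bar z}=0,\qquad a_z=\psi_z\,a-Ue^{-\psi}\,\bar a. \tag{5}$$
It does not depend on the coordinate. Indeed, the Levi-Civita derivative $(a_z-\psi_za)\,dz^2$ and the expression $Ue^{-\psi}\bar a\,dz^2$ both transform as quadratic differentials. Note that the coefficients of (5) are the two quantities in (3).

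The integrability condition is that the $\bar z$-derivative of $\psi_za-Ue^{-\psi}\bar a$, computed using (5), vanishes. That derivative is
$$\psi_{z\bar z}\,a+Ue^{-\psi}\big(\psi_{\bar z}\bar a-\overline{a_z}\big)=\big(\psi_{z\bar z}+|U|^2e^{-2\psi}\big)a=0 .$$
By the Frobenius theorem, on a simply connected domain there is exactly one solution with a given value at a given point. So the solutions form a real plane, and **a nonzero solution has no zeros**.

A solution satisfies $(e^{-\psi}a)_z=-Ue^{-2\psi}\bar a$. For two solutions $a,b$ this gives
$$\big(e^{-\psi}(\bar ab-a\bar b)\big)_z=-Ue^{-2\psi}(\bar a\bar b-\bar a\bar b)=0,$$
so the real function $e^{-\psi}\operatorname{Im}(\bar ab)$ is constant. Call $(a,b)$ a *normalized pair* if
$$\operatorname{Im}(\bar ab)=e^\psi. \tag{6}$$
Every nonzero solution $a$ can be completed to a normalized pair. Any two normalized pairs differ by a constant matrix in $\mathrm{SL}(2,\mathbb R)$. By (5) and (6),
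$$ab_z-a_zb=Ue^{-\psi}(\bar ab-a\bar b)=2iU. \tag{7}$$

Given a normalized pair, define real functions locally, up to additive constants, by
$$d\alpha^1=\operatorname{Im}(b\,dz),\quad d\alpha^2=\operatorname{Im}(a\,dz),\quad d\beta_1=\operatorname{Re}(a\,dz),\quad d\beta_2=-\operatorname{Re}(b\,dz). \tag{8}$$
These forms are closed because $a$ and $b$ are holomorphic. With $z=x+iy$,
$$d\alpha^1\wedge d\alpha^2=\operatorname{Im}(\bar ab)\,dx\wedge dy,\qquad \sum_j d\beta_j\otimes d\alpha^j=\operatorname{Im}(\bar ab)\,|dz|^2 .$$
To check these identities, note that each side is real-bilinear and alternating in $(a,b)$, and that they hold for $(a,b)=(1,i)$.

By (6), the first identity says that $d\alpha^1\wedge d\alpha^2$ is the area form of $g$. So the maps $(\alpha^1,\alpha^2)$ are positively oriented charts in which $\det(g_{jk})=1$. Their transition maps lie in $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$.

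The second identity says that $g_{jk}=\partial\beta_j/\partial\alpha^k$. This matrix is symmetric, so locally $\beta_j=\partial\phi/\partial\alpha^j$ for some function $\phi$, and $g$ is the Hessian of $\phi$.

We have therefore constructed a semi-flat Calabi–Yau structure on $M$. Since $\alpha^1_z=b/2i$ and $\alpha^2_z=a/2i$, its cubic differential (1) is $(ab_z-a_zb)/2i=U$.

## 4. The poles

Fix a pole, with canonical coordinate $z$ on a small disc $D=\{|z|<\varepsilon\}$. Put $D^*=D\setminus\{0\}$.

**Step 1: the system (5) has a nonzero single-valued solution on $D^*$.**

Put $F=|\psi_z|+|U|e^{-\psi}$ and $\ell(r)=\int_{|z|=r}F\,|dz|$. By Cauchy–Schwarz and (3),
$$\int_0^\varepsilon\ell(r)^2\,\frac{dr}r\le2\pi\int_DF^2\,dx\,dy<\infty .$$
Hence $\ell(r_n)\to0$ for some sequence of radii $r_n$.

Let $T$ be the monodromy of (5) around $0$, acting on the real plane of solutions. Evaluation at $z=r$ conjugates $T$ to the real-linear map $T_r:\mathbb C\to\mathbb C$ obtained by solving (5) once around the circle $|z|=r$. Solutions satisfy $|da|\le F\,|a|\,|dz|$, so Gronwall's inequality gives $\|T_r-I\|\le e^{\ell(r)}-1$. Therefore
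$$\det(T-I)=\lim_{n\to\infty}\det(T_{r_n}-I)=0 .$$
So $T$ fixes a nonzero solution $a$. It is a single-valued holomorphic function on $D^*$ without zeros.

**Step 2: a positive harmonic function.**

Complete $a$ to a normalized pair $(a,b)$ on the universal cover of $D^*$, and put $\tau=b/a$. By (6),
$$h:=\operatorname{Im}\tau=e^\psi/|a|^2$$
is a single-valued positive harmonic function on $D^*$. Hence
$$h=-\mu\log|z|+h_0,\qquad \mu\ge0,\quad h_0\text{ harmonic on }D. \tag{9}$$

This is Bôcher's theorem, and its proof is short. Since $h$ is single-valued, $\tau$ changes by a real constant around $0$. So $e^{is\tau}$ is single-valued for some $s>0$. Its modulus $e^{-sh}$ is less than $1$, so it extends holomorphically to $D$. It therefore equals $z^n$ times a zero-free holomorphic function, with $n\ge0$. Taking the logarithm of the modulus gives (9).

**Step 3: $\mu>0$, and $a$ extends holomorphically with $a(0)\neq0$.**

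Equation (7) says that $a^2\tau_z=2i/z$. Since $\tau_z=2ih_z$, we get
$$a^{-2}=zh_z=-\frac\mu2+z\,(h_0)_z . \tag{10}$$
The right side is holomorphic on $D$.

Suppose $\mu=0$. Then $a^{-2}$ vanishes at $0$, so $a_z/a$ has a simple pole there. Also $h$ is harmonic on $D$, and $h(0)>0$ by the mean value property. Thus
$$\psi_z=\frac{a_z}a+\frac{h_z}h$$
is not square-integrable near $0$, contradicting (3).

So $\mu>0$. By (10), $a$ is bounded and bounded away from zero near $0$, which proves the claim.

**Step 4: conclusion.**

Replacing $(a,b)$ by $(\lambda a,b/\lambda)$ with $\lambda>0$ divides $h$ by $\lambda^2$. We may therefore assume $\mu=1/(2\pi)$. Then (10) gives $|a(0)|^2=4\pi$, so
$$e^\psi=|a|^2h=\big(4\pi+O(|z|)\big)\Big(-\frac1{2\pi}\log|z|+h_0(0)+O(|z|)\Big).$$
This is **(i)**, with $c_p=4\pi h_0(0)$.

Since $a(0)\ne0$, the function $\zeta=\int_0^za\,dz$ is a coordinate near $0$. The function $\tau-\frac1{2\pi i}\log z$ has imaginary part $h_0$, so it is single-valued and holomorphic on $D$. As $\log(\zeta/z)$ is holomorphic near $0$, we obtain $\tau=\frac1{2\pi i}\log\zeta+f(\zeta)$ with $f$ holomorphic. Moreover,
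$$a\,dz=d\zeta,\qquad b\,dz=\tau\,d\zeta,\qquad g=h\,|a\,dz|^2=\operatorname{Im}\tau\,|d\zeta|^2 .$$
Together with (8), this is **(ii)**.

The coordinates in (ii) tend to $0$ along rays. One counterclockwise turn replaces $\tau$ by $\tau+1$, and hence replaces $(\alpha^1,\alpha^2)$ by $(\alpha^1+\alpha^2,\alpha^2)$. So the holonomy is parabolic.

Finally, $\alpha=\alpha^1+i\alpha^2$ and $\zeta$ have the same imaginary part. Where it vanishes, $\zeta$ is real and nonzero, and on every branch
$$\alpha^1=\int_0^\zeta\operatorname{Im}\tau(s)\,ds$$
has the same sign as $\zeta$, because $\operatorname{Im}\tau>0$. So the segment from $\alpha$ to $\zeta$ never contains $0$. Take a loop going once counterclockwise around the pole, based where $\alpha^2=0$. Its images under $\alpha$ and $\zeta$ are closed curves, and the linear homotopy between them avoids $0$. The winding number is therefore $+1$. This proves **(iii)** and completes the proof of the theorem. ∎

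## 5. Complement: uniqueness and the constant $c_p$

This section is not part of the proof. It identifies our metric with Loftin's and justifies the remark about $o(1)$ in Section 1.1. Write $g_U$ and $c_p(U)$ for the metric and the constants constructed above.

**Proposition 2.**

**(a)** *The metric $g_U$ is the only solution of (2) on $M$ whose ratio to $|\log|z|^2|\,|dz|^2$ lies between two positive constants near each pole. In particular, it is the metric constructed in [L].*

**(b)** *For $t>0$, we have $c_p(tU)=c_p(U)+\log t$.*

**(c)** *Let $U$ have exactly six poles. Suppose some semi-flat Calabi–Yau structure on the Riemann surface $M$, with any cubic differential, satisfies $g=(|\log|z|^2|+o(1))|dz|^2$ in the canonical coordinates of $U$. Then $c_p(U)=0$ at every pole.*

*Proof.* (a) For two such solutions, $v=\psi_1-\psi_2$ is a bounded function on $M$. By (2),
$$(v^2)_{z\bar z}=2|v_z|^2+2|U|^2\,v\,\big(e^{-2\psi_2}-e^{-2\psi_1}\big),$$
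and both terms on the right are nonnegative. A bounded subharmonic function on a finitely punctured sphere is constant. So both terms vanish, and $v=0$.

(b) The metric $tg_U$ solves (2) for $tU$, so it equals $g_{tU}$ by (a). The canonical coordinate of $tU$ is $w=\sqrt t\,z$, and
$$tg_U=\big(-\log|w|^2+\log t+c_p(U)+o(1)\big)|dw|^2 .$$

(c) Let $V$ be the cubic differential of the given structure. By [SW] (see also [L, §2.2]), $V$ is holomorphic on $M$, and (2) holds with $V$ in place of $U$.

Near a puncture, $\psi$ is positive and superharmonic. It therefore extends superharmonically, and its Laplacian has locally finite mass. Hence $|V|^2/(\log|z|)^2$ is integrable near the puncture. Parseval's identity for the Laurent series then shows that $V$ has at most a simple pole.

A cubic differential on $\mathbb{CP}^1$ has degree $-6$, so $U$ has no zeros and $V=\lambda U$ for a constant $\lambda$. If $\lambda=0$, then $\psi=\log|\log|z||+O(1)$ is positive and harmonic near the puncture, contrary to Bôcher's theorem. So $\lambda\neq0$, and (a) gives $g=|\lambda|\,g_U$. Comparing with (i) gives first $|\lambda|=1$ and then $c_p(U)=0$. ∎

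By (b) and (c), if $U$ has six poles, an additive error $o(1)$ is possible for at most one of the differentials $tU$, $t>0$.
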